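\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}

\title{Balancing Loads: The Optimal Asymptotic Approximation Ratio for Weighted Non-Preemptive Throughput Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In non-preemptive throughput maximization, jobs have processing times, time windows, and weights, and the goal is to run a subset of maximum weight on $m$ identical machines. We determine how well the problem can be approximated as $m$ grows, including the leading constant. A randomized polynomial-time algorithm achieves ratio $1+(\kappa+o(1))/\sqrt m$, where $\kappa$ is the value of a Brownian stopping problem. For any $\alpha<\kappa$ and every sufficiently large fixed $m$, achieving ratio $1+\alpha/\sqrt m$ is NP-hard. For unit weights we obtain ratio $1+O(\log m/m)$, so weights make the problem provably harder. The previous best bound was $1+O(\sqrt{\log m/m})$, due to Im, Li, and Moseley.

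The algorithm rounds jobs of comparable weight with small discrepancy and almost no increase in variance. The reduction constructs instances whose loads can either be balanced exactly or must fluctuate as much as under independent rounding, and nests them at many time scales.
\end{abstract}

\section{Introduction}

An instance of \emph{weighted throughput maximization} consists of $m$ identical machines and $n$ jobs. Job $j$ has a \emph{processing time} $p_j$, a \emph{window} $[r_j,d_j)$, and a \emph{weight} $w_j>0$. A \emph{schedule} selects some jobs and runs each of them without interruption inside its window, with at most one job on a machine at any time. We seek a schedule of maximum total weight, denoted by $\OPT$. The data are binary integers, and $T=\max_j d_j$. A randomized algorithm has \emph{ratio} $\rho$ if it always returns a schedule and the expected weight is at least $\OPT/\rho$.

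Let $B$ be a standard Brownian motion, write $x^+=\max\{x,0\}$, and define
\begin{equation}\label{eq:kappa}
 \kappa:=\sup_\tau\frac{\E\bigl[B_1^+\,\one\{\tau=1\}\bigr]}{\E[\tau]},
\end{equation}
where $\tau\le1$ ranges over stopping times with $\E\tau>0$. Taking $\tau=1$ gives $\kappa\ge1/\sqrt{2\pi}$. Cauchy--Schwarz and $\E B_\tau^2=\E\tau$ give $\kappa\le1$. This constant governs the approximability of the problem.

\begin{theorem}\label{thm:main}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Weighted throughput maximization has a randomized algorithm with ratio $1+(\kappa+o(1))/\sqrt m$, where the $o(1)$ term depends only on $m$. Its running time is polynomial in the input length, with $m$ part of the input.
\item For every $\alpha<\kappa$ and every sufficiently large fixed $m$, it is NP-hard to distinguish instances in which all jobs can be scheduled from instances in which every schedule misses at least an $\alpha/\sqrt m$ fraction of the weight. This holds with polynomially bounded numbers.
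\end{enumerate}
\end{theorem}

Thus, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the constant $\kappa$ cannot be improved even in pseudopolynomial time. With unit weights, the loss is almost quadratically smaller.

\begin{theorem}\label{thm:unit}
For unit weights and $m\ge2$, there is a randomized polynomial-time algorithm with ratio $1+O(\log m/m)$. For every $m$ and $0<\varepsilon<1$, one can also schedule $(1-\varepsilon)\OPT$ jobs in expectation on $m+O(\log(2/\varepsilon))$ machines.
\end{theorem}

We recall how the earlier guarantees depend on $m$. Bar-Noy, Guha, Naor, and Schieber~\cite{BGNS} and Berman and DasGupta~\cite{BD} obtained ratios for weighted jobs that decrease from about $2$ on one machine to about $e/(e-1)$ on many. Chuzhoy, Ostrovsky, and Rabani~\cite{COR} reached $e/(e-1)+\varepsilon$ for unit weights by cutting time into blocks and rounding a configuration LP.

Im, Li, and Moseley~\cite{ILM} improved that constant and showed that the ratio can tend to one as $m$ grows. Their bound is $1+O(\sqrt{\log m/m})+\varepsilon$ for unit weights, and their result for weighted jobs requires $T$ to be polynomially bounded. The loss $\sqrt{\log m/m}$ is the margin that a Chernoff bound needs to keep a random load below $m$.

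For unit weights, Armbruster, Grandoni, Tinguely, and Wiese~\cite{AGTW} then obtained $4/3+\varepsilon$ by rematching jobs to sampled execution slots. Tong and Xu~\cite{TX} obtained $17/13+\varepsilon$ by exchanging jobs with crossing windows and coordinating a noncrossing family. Cherniavskii et al.~\cite{CKK} reached $12/11+\varepsilon$. These papers treat bounded $m$ and invoke~\cite{ILM} for large $m$. Our results concern the latter regime; they do not improve the single-machine constants.

\subsection{Sketch of our approach}

Consider the jobs that a fractional solution runs at a given time, ordered from heavy to light. Rounding them in this order makes the load perform a random walk of total variance about $m$. A heavy job may lie above many unrelated groups of light jobs. The decision to delete it therefore cannot use their rounding errors. Since the weights are arbitrary, no part of the order should bear more than its share of the deletions. This is an online problem, and $\kappa$ is the optimal deletion rate in its Gaussian form.

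\paragraph{The algorithm.}
Jobs of comparable weight do not fit this picture, because their intervals overlap arbitrarily. We round each weight class so that its load error is small at all times, while its variance is at most $1+o(1)$ times its load. The first property alone gives Theorem~\ref{thm:unit}. Between distant classes, a random partition of time makes the intervals effectively nested. An online deletion rule then shows that the rounded solution contains a heavy feasible subset.

\paragraph{The reduction.}
We build a \emph{layer}: a set of jobs together with short intervals, called \emph{zones}, that have target loads. In the yes case all targets can be met. In the no case the mean squared error is almost the mean target, as it would be for Poisson loads. We put a scaled copy of the layer inside each zone and recurse. Along a random chain of nested zones, any schedule then faces the online problem above.

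The jobs of a layer carry information between distant zones. As the exchanges of~\cite{TX} indicate, jobs with crossing windows can take each other's places. We prevent this by splitting the information-carrying jobs into a constant number of noncrossing families with different lengths. This requires a form of Label Cover that respects a linear order.

\begin{table}[ht]\centering\small
\begin{tabular}{@{}llll@{}}\toprule
Weights & Previous ratio~\cite{ILM} & Our ratio & Our hardness\\\midrule
Arbitrary & $1+o(1)$, for polynomial $T$ & $1+(\kappa+o(1))/\sqrt m$ & $1+(\kappa-o(1))/\sqrt m$\\
Unit & $1+O(\sqrt{\log m/m})$ & $1+O(\log m/m)$ & none\\\bottomrule
\end{tabular}
\caption{Guarantees as the number of machines grows.}
\end{table}

\subsection{Related work}

When the permitted intervals of each job are listed explicitly, the problem is APX-hard on one machine~\cite{Spieksma}. Both of our theorems also hold in that model. With faster machines, weighted throughput has a quasipolynomial-time approximation scheme~\cite{ILMT}.

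Our deletion rule is a Gaussian version of Alaei's magician~\cite{Alaei}. Jiang, Ma, and Zhang~\cite{JMZ} proved that rule optimal for $k$-unit online contention resolution. The duality between such uniform guarantees and worst-case weights appears in~\cite{LS}. Our rounding combines digit-by-digit rounding~\cite{LSV} with iterated rounding on grouped constraints~\cite{KK,BK}. Bansal~\cite{Bansal} gave a general SDP-based method for controlling variance in iterated rounding; a random partition suffices here.

Encoding Label Cover by linear equations whose solutions must be flat in the no case follows~\cite{BRS}. Routing a PCP onto a structured graph is also an established technique; see~\cite{DM}. The passage from monotone to noncrossing matchings appears, for example, in~\cite{DW}.

\paragraph{Organization.}
Section~\ref{sec:prelim} constructs the fractional solution and establishes the properties of $\kappa$. Section~\ref{sec:rounding} proves Theorems~\ref{thm:unit} and~\ref{thm:main}(a). Section~\ref{sec:hard} proves Theorem~\ref{thm:main}(b). Appendix~\ref{app:pcp} supplies the ordered Label Cover instances.

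\section{Placements and deletion policies}\label{sec:prelim}

\subsection{Fractional placements}

We may assume that every job fits in its window, that $m<n$, and that start times are integers. \emph{Slot} $t$ is the interval $[t,t+1)$. A \emph{placement} $e$ is a job together with a possible execution interval $I_e$; its weight $w_e$ is that of the job. For a nonnegative vector $x$ indexed by placements, put $|x|=\sum_e x_e$ and $w(x)=\sum_e w_ex_e$. The \emph{load} of $x$ at $t$ is $\ell_x(t)=\sum_{e:t\in I_e}x_e$. We call $x$ an \emph{assignment} if the entries of each job sum to at most one.

Intervals of load at most $m$ can be distributed among $m$ machines, and interval matrices are totally unimodular. Hence the following holds.

\begin{lemma}\label{lem:select}
Given placements $\mathcal S$ of distinct jobs, a heaviest schedule contained in $\mathcal S$ can be found in polynomial time. If $z\in[0,1]^{\mathcal S}$ has load at most $m'\ge m$, this schedule has weight at least $w(z)\,m/m'$.
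\end{lemma}

Put $M:=m+2$. Multiplicative weights~\cite{PST} give a fractional solution without enumerating the slots.

\begin{lemma}\label{lem:lp}
In polynomial time one can find an assignment $x$ with $w(x)\ge\OPT$ and load at most $M$. Its entries are multiples of $1/R$, where $R$ is a polynomially bounded power of two.
\end{lemma}

\begin{proof}
Let $\beta=1/n^2$ and choose $R\ge2n^2\ln(T+1)$. Every slot starts with price one. In each of $R$ rounds, the cost of a placement is its share of the total price. Give every job a cheapest placement. Take jobs in decreasing order of weight per cost until the cost exceeds $m$ or no job remains. An optimal schedule costs at most $m$, so the chosen set has weight at least $\OPT$ and cost at most $m+1$. If its load is $\ell$, multiply the price of each slot $t$ by $1+\beta\ell(t)$.

Let $x$ be the average of the chosen sets. The final total price is at most $Te^{\beta(m+1)R}$. Since $\ell(t)\le n$, we have $\ln(1+\beta\ell(t))\ge\beta(\ell(t)-1/2)$. Therefore
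\[
\ell_x(t)\le m+\frac32+\frac{\ln T}{\beta R}\le M .
\]
Prices are constant on $O(nR)$ intervals and have polynomial encoding length. Some cheapest placement has an endpoint at a price breakpoint or at an end of its window, so it is found in polynomial time.
\end{proof}

\subsection{The Gaussian deletion problem}

Fix an integer $N$, and let $G,G_1,\dots,G_N$ be independent centered Gaussians of variance $1/N$. A \emph{policy} consists of integrable variables $L_i\ge0$, where $L_i$ is a function of $G_1,\dots,G_i$, such that $\sum_iL_i\ge\sum_iG_i$ almost surely. For $\alpha>0$, define
\[
 \Pi_0(x)=(-x)^+,\qquad \Pi_i(x)=\bigl(\E\,\Pi_{i-1}(x-G)-\alpha/N\bigr)^+ .
\]
These functions are convex and $1$-Lipschitz. The recursion solves a stopping problem:
\begin{equation}\label{eq:stop}
 \Pi_i(x)=\sup_\tau\E\bigl[(B_{i/N}-x)^+\one\{\tau=i/N\}-\alpha\tau\bigr],
\end{equation}
where the stopping time $\tau$ takes values in $\{0,1/N,\dots,i/N\}$.

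\begin{lemma}\label{lem:kappa}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $\alpha=\kappa$, then $\Pi_i(\kappa(1-i/N))=0$ for $0\le i\le N$.
\item If $0<\alpha<\kappa$, there are $N$ and positive rationals $\rho_1,\dots,\rho_N$ with average one such that every policy has $\sum_i\rho_i\E L_i\ge\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), put $x=\kappa(1-i/N)$. Given $\tau$ in~\eqref{eq:stop}, let $A=\{\tau=i/N,\ B_{i/N}>x\}$. Set $\tau'=1$ on $A$ and $\tau'=\tau$ otherwise. Then
\[
 \E[(B_{i/N}-x)\one_A-\kappa\tau]=\E[B_1\one_A-\kappa\tau']\le0
\]
by~\eqref{eq:kappa}.

For (b), choose $\alpha'\in(\alpha,\kappa)$ and use $\alpha'$ in the recursion. Rounding a nearly optimal stopping time in~\eqref{eq:kappa} upward shows that $\Pi_N(0)>0$ for large $N$. If $\E L_h\le\alpha'/N$ for all $h$, induction gives $\E(\sum_{h\le i}(G_h-L_h)-x)^+\ge\Pi_i(x)$. Hence no policy meets all these bounds. Separate the convex set of vectors $(\E L_i)_i$ from $\{v:v_i<\alpha'/N\text{ for all }i\}$. This gives $\rho'\ge0$ with average one and $\sum_i\rho_i'\E L_i\ge\alpha'$ for every policy. Take positive rationals $\rho_i\ge(\alpha/\alpha')\rho'_i$ with average one.
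\end{proof}

The next lemma transfers (a) to non-Gaussian errors. We use the Berry--Esseen theorem in Wasserstein distance~\cite{CGS}. If $S$ is a sum of independent centered variables bounded in absolute value by $b$, then replacing $S$ by a centered Gaussian of equal variance changes the expectation of a $1$-Lipschitz function by at most $C_0b$. Here $C_0$ is an absolute constant.

\begin{lemma}\label{lem:policy}
Let $S_1,S_2,\dots$ be at most $N$ independent sums of this kind, each of variance at most $\sigma^2/N$. Put $p=\kappa\sigma/N+C_0b$ and $X_0=0$. Define
\[
 P_h=(X_{h-1}+S_h-\theta_h)^+,\qquad X_h=X_{h-1}+S_h-P_h,
\]
where the number $\theta_h$ is chosen so that $\E P_h=p$. Then $\theta_h\ge-hp$, and $X_h\le\kappa\sigma(1-h/N)$ almost surely.
\end{lemma}

\begin{proof}
The threshold exists by continuity, and $\theta_h\ge\E X_h=-hp$ because $X_h\le\theta_h$. For every $x$,
\[
 \E(X_h-x)^+=\bigl(\E(X_{h-1}+S_h-x)^+-p\bigr)^+ .
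\]
We claim that this is at most $\sigma\Pi_h(x/\sigma)$, with $\alpha=\kappa$. By induction, the inner expectation is at most $\sigma\E\Pi_{h-1}((x-S_h)/\sigma)$. Replace $S_h$ by a Gaussian, and use convexity to raise its variance to $\sigma^2/N$. The result is at most $\sigma\E\Pi_{h-1}(x/\sigma-G)+C_0b$, which proves the claim. Now apply Lemma~\ref{lem:kappa}(a).
\end{proof}

\section{Rounding the fractional solution}\label{sec:rounding}

\subsection{Small discrepancy with small variance}

We will need to balance loads defined by several intervals per placement.

\begin{lemma}\label{lem:round}
Let $x$ be an assignment whose entries are multiples of $1/R$. Associate three possibly empty intervals with each placement, giving three load functions. For integers $r,s\ge1$, one can sample $y=y'+y''$, in time polynomial in the input length, $R$, $r$, and $2^s$, such that:
\begin{enumerate}[label=(\alph*),leftmargin=*,nosep]
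\item $\E y=x$, the vector $y'$ is an integral assignment, $y''\ge0$, and $\E|y''|\le2^{-r}|x|$;
\item $|\ell_y(t)-\ell_x(t)|=O(r2^s)$ always, for each load function and each $t$;
\item $\Var\ell_y(t)\le(1+O(\sqrt r/s))\,\ell_x(t)$ for each load function and each $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $x$ into \emph{tokens} of value $1/R$. Process levels $i=\log_2R,\dots,1$. At level $i$, each job has at most $2^i$ tokens of value $2^{-i}$. Pair the tokens of each job, adding an empty token if necessary. We will choose centered variables $z_\pi\in[-1,1]$ and change the values in pair $\pi$ to $(1\pm z_\pi)2^{-i}$. If $z_\pi=\pm1$, the surviving token, unless empty, passes to the next level. Otherwise both values are moved permanently to $y''$. The tokens surviving level $1$ form $y'$.

A load function changes by $2^{-i}D(t)$, where $D(t)=\sum_\pi z_\pi a_\pi(t)$ and $a_\pi$ is the difference of the indicators of the pair's two intervals. Put $r_i=r+i+1$.

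\emph{One group of pairs.} Start with $z=0$, and call a pair \emph{live} while $|z_\pi|<1$. Perform $r_i$ rounds. Suppose that a round starts with $n'$ live pairs. For each load function, sort their at most $4n'$ interval endpoints and make every $24$th a \emph{checkpoint}. Preserving $D$ at the checkpoints imposes at most $n'/2$ linear equations in total. While more than $n'/2$ pairs are live, these equations have a nonzero solution supported on the live pairs. Move along it in one of the two directions until some pair ceases to be live, with probabilities that make the step centered.

At most $23$ endpoints separate any $t$ from the preceding checkpoint, or from $-\infty$ if there is none. Thus a round changes $D(t)$ by at most $46$. After all rounds, $|D(t)|\le46r_i$ and $\E D(t)^2\le46^2r_i$. At most a $2^{-r_i}$ fraction of the pairs remains live.

\emph{Random groups.} Choose $g$ uniformly from $\{1,2,4,\dots,2^{s-1}\}$. Put each pair independently into one of $g$ groups, and run the procedure independently in each group. Let $n_t$ count the pairs with $a_\pi(t)\ne0$. A group's contribution to $D(t)$ is bounded by its number of such pairs. The expected sum of the squares of these numbers is at most $n_t+n_t^2/g$. Therefore
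\[
 \E[D(t)^2\mid g]\le n_t+\min\{46^2r_ig,\ n_t^2/g\}.
\]
Summed over all powers of two, the last term is $O(n_t\sqrt{r_i})$. Hence $\E D(t)^2\le(1+O(\sqrt{r_i}/s))n_t$.

\emph{All levels.} The process is a martingale, so $\E y=x$. At level $i$, the expected number of tokens is at most $2^i|x|$. The expected mass moved to $y''$ is thus at most $2^{1-r_i}|x|$, which proves (a). Summing $2^{-i}\cdot46r_i2^s$ proves (b). Finally, $\E n_t\le2^i\ell_x(t)$, so level $i$ adds variance at most $2^{-i}(1+O(\sqrt{r_i}/s))\ell_x(t)$. This proves (c).
\end{proof}

All probabilities here are rationals of polynomial length. We ignore the exponentially small error from sampling them with polynomially many bits.

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
Apply Lemma~\ref{lem:round} to the assignment of Lemma~\ref{lem:lp}, with $s=1$ and $r=\lceil\log_2(2/\varepsilon)\rceil$. Then $\E|y'|\ge(1-\varepsilon)\OPT$, and $y'$ has load $m+O(r)$. For the ratio on $m$ machines, take $\varepsilon=1/m$ and apply Lemma~\ref{lem:select}.
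\end{proof}

\subsection{Weight classes and cells}

For the rest of this section, $m$ is large. Take $x$ from Lemma~\ref{lem:lp} and put $F=w(x)$. Let $W_c=M^{-3c}\max_jw_j$. A job and its placements have \emph{class} $c\ge1$ if $W_c<w_j\le W_{c-1}$. Put $\Delta_c=W_c/M$.

Let $\nu(t)$ be the sum of $w_ex_e$ over placements starting at $t$. Choose a uniform offset $\vartheta\in[0,\Delta_1)$; a sufficiently fine rational grid suffices. A \emph{$c$-cell} is a maximal interval of slots on which
\[
\Bigl\lfloor\Bigl(\vartheta+\sum_{t'\le t}\nu(t')\Bigr)\Big/\Delta_c\Bigr\rfloor
\]
is constant. The $(c+1)$-cells refine the $c$-cells. For $c\le0$ there is a single cell.

Delete every class-$c$ placement that meets two $(c-2)$-cells. For $c\ge3$ this happens with probability at most $\nu(I_e)/\Delta_{c-2}$, and $w_e\le\Delta_{c-2}/M^2$. The expected deleted weight is at most
\begin{equation}\label{eq:split}
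 M^{-2}\sum_ex_e\nu(I_e)=M^{-2}\sum_t\nu(t)\ell_x(t)\le F/M .
\end{equation}
Fix the offset, and let $x$ now denote the remaining assignment. For each $c$-cell $Q$,
\begin{equation}\label{eq:cell}
 \sum\{w_ex_e: I_e\subseteq Q,\ e\text{ has class at least }c+2\}\le2\Delta_c .
\end{equation}
Indeed, placements starting at the first slot of $Q$ contribute at most $MW_{c+1}\le\Delta_c$, and the others contribute at most $\Delta_c$.

The \emph{core} of a class-$c$ placement is the union of the $c$-cells that it contains. \emph{Core load} means load computed with cores in place of execution intervals. Put $b=M^{1/10}$. In each class, choose an inclusion-minimal set of \emph{active} placements whose core load $a_c(t)$ under $x$ satisfies
\[
 a_c(t)\ge\min\{b^2,\ \text{core load of class $c$ at $t$}\}\qquad\text{for all }t .
\]
The other placements are \emph{passive}. By minimality, each active core contains a slot where $a_c<b^2+1$. An active core containing $t$ therefore contains the nearest such slot on one side of $t$. Thus $a_c(t)\le2b^2+2$ everywhere.

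\paragraph{Algorithm 1 (weighted throughput).}
\begin{enumerate}[nosep]
\item Compute $x$, the cells, the cores, and the active placements as above.
\item Apply Lemma~\ref{lem:round} independently to each class, with $r=\lceil4\log_2M\rceil$ and $s=\lceil(\log_2M)/20\rceil$. The three load functions are the ordinary load, the core load, and the core load of active placements.
\item Return a heaviest schedule contained in the integral assignment $y'$.
\end{enumerate}

\medskip
All load errors of a class are $O(r2^s)\le b$ in absolute value. Let $D_c(t)$ be the error in the core load of class $c$, and $D'_c(t)$ the error in its active core load. These random variables are constant on each $c$-cell and independent across classes. Since $\sqrt r/s=o(1)$ and $\Var D_c(t)\le b^2$,
\begin{equation}\label{eq:var}
 \Var D_c(t),\ \Var D'_c(t)\le(1+o(1))\,a_c(t).
\end{equation}
Weights in a class differ by a factor of at most $M^3$, so $\E w(y'')\le F/M$.

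\subsection{A fractional deletion rule}

We analyze Step~3 by constructing a nearly feasible fractional subset of $y'$. The algorithm does not need to compute it.

Let $N=\lceil M^{1/10}\rceil$ and fix a slot $t$. Class $c$ belongs to \emph{stage} $i$ at $t$ if
\[
 (i-1)M/N\le\sum_{c'\le c-2}a_{c'}(t)<iM/N .
\]
A stage is \emph{complete} if a later stage is nonempty. No stage is skipped, and at most $N$ stages are complete. The sum of $a_c(t)$ over a stage is at most $M/N+O(b^2)$, with equality up to $O(b^2)$ for a complete stage.

For a complete stage $h$, let $S_h$ be the sum of $D_{c-1}(t)$ over its classes $c$, where $D_0=0$. By~\eqref{eq:var}, Lemma~\ref{lem:policy} applies with a value $\sigma=(1+o(1))\sqrt M$ that does not depend on $t$. It gives variables $P_h$ and $X_h$. Set $P_0=0$ and $\gamma=\kappa\sigma/M$.

Let $e$ have class $c$, take $t\in I_e$, and suppose that $c$ is in stage $i+1$ at $t$. Call $e$ \emph{exceptional} if either of the following occurs:
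\begin{enumerate}[label=(\roman*),nosep]
\item For some $c'\le c-2$, a class-$c'$ placement chosen by $y'$ meets the $c'$-cell containing $I_e$ without containing it.
\item The sum of $D_{c'}(t)$, or of $D'_{c'}(t)$, over some consecutive classes $c'\le c-2$ within one stage exceeds $M^{0.46}$ in absolute value.
\end{enumerate}
Define the \emph{deletion fraction} $\delta_e$ and the retained vector $z$ by
\[
 \delta_e=\begin{cases}1&\text{if $e$ is exceptional},\\
 \min\{1,NP_i/M\}&\text{otherwise, if $e$ is active},\\
 \gamma&\text{otherwise},\end{cases}
 \qquad z_e=(1-\delta_e)y'_e .
\]
The stage of $c$ and the variables $S_1,\dots,S_i$ involve only classes up to $c-2$. Since $I_e$ lies in one $(c-2)$-cell, $\delta_e$ does not depend on the choice of $t$. It is also independent of $y_e$.

\begin{lemma}\label{lem:weight}
Averaging also over the offset, $\E w(z)\ge\bigl(1-(\kappa+o(1))/\sqrt m\bigr)F$.
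\end{lemma}

\begin{proof}
For a fixed offset, independence gives
\[
\E w(z)\ge\sum_ew_ex_e(1-\E\delta_e)-\E w(y'').
\]
Both $\gamma$ and $Np/M$ equal $(\kappa+o(1))/\sqrt m$. A chosen class-$c'$ placement partially covers at most two $c'$-cells. By~\eqref{eq:cell}, it causes event (i) for fractional weight at most $4\Delta_{c'}$, which is at most $4/M$ times its own weight. Hence event (i) costs at most $4F/M$.

Within one stage, the errors are independent, bounded by $b$, and have total variance $O(M^{0.9})$. Bernstein's inequality for maxima of partial sums~\cite{Freedman} bounds the probability of (ii) by $O(N)\exp(-\Omega(M^{0.02}))$. Finally, $y''$ and~\eqref{eq:split} each cost at most $F/M$.
\end{proof}

\begin{lemma}\label{lem:load}
The load of $z$ is at most $m+O(M^{0.46})$ at every slot.
\end{lemma}

\begin{proof}
Fix $t$. Let $c^*$ be the largest class with a placement $e$ such that $t\in I_e$ and $z_e>0$, and let its stage be $i+1$. This placement is not exceptional. By (ii), $|S_h|\le M^{0.46}+2b$ for $h\le i$. Lemma~\ref{lem:policy} then gives $P_h=O(\sqrt M)$, so $NP_h/M=O(M^{-0.4})<1$. By (i), every chosen placement through $t$ of class at most $c^*-2$ has $t$ in its core.

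Let $Y$ be the core load of $y$ at $t$ from classes up to $c^*-2$, plus its ordinary load from classes $c^*-1$ and $c^*$. Let $Y_h$ be the active core load of $y$ at $t$ from the classes up to $c^*-2$ that lie in stage $h$. An active placement through $t$ has a nonempty core, which contains the cell of $t$ or an adjacent cell. Active placements of the last two classes therefore have load $O(b^2)$. Consequently,
\[
 \ell_z(t)\le(1-\gamma)Y+\gamma\sum_{h\le i+1}Y_h-\sum_{h\le i}\frac{NP_{h-1}}M\,Y_h+O(b^2).
\]
Using (ii) again, we have
\[
 Y\le M+\sum_{h<i}S_h+O(M^{0.46}),\qquad Y_h=M/N\pm O(M^{0.46})\quad(h\le i),
\]
and $Y_{i+1}\le M/N+O(M^{0.46})$. Substitute these estimates and use $\sum_{h<i}(S_h-P_h)=X_{i-1}$, with $X_{-1}=0$. This gives
\[
 \ell_z(t)\le M-\kappa\sigma+\kappa\sigma\frac{i+1}N+X_{i-1}+O(M^{0.46})
 \le M+\frac{2\kappa\sigma}N+O(M^{0.46}),
\]
where the last step is Lemma~\ref{lem:policy}. Since $\sigma/N=O(M^{0.4})$, the claim follows.
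\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Lemmas~\ref{lem:select} and~\ref{lem:load}, Algorithm~1 returns weight at least $(1-O(m^{-0.54}))w(z)$. Apply Lemma~\ref{lem:weight} and $F\ge\OPT$. There are polynomially many classes and cells, so the running time is polynomial.
\end{proof}

\section{The matching hardness bound}\label{sec:hard}

A \emph{Label Cover} instance is a bipartite multigraph $(U,V,E)$ with a map $\pi_e:[q]\to[q]$ on each edge. A labeling satisfies $e=(u,v)$ if $\pi_e$ sends the label of $u$ to that of $v$. For linearly ordered vertex sets, the \emph{width} is the least number of classes into which the edges can be split so that each class is a strictly increasing partial map. Appendix~\ref{app:pcp} proves the following.

\begin{lemma}\label{lem:lc}
For every $\eta>0$, it is NP-hard to distinguish satisfiable Label Cover instances from those in which at most an $\eta$ fraction of the edges can be satisfied. The instances are regular on $U$, have no isolated vertices, and come with orders and a partition certifying bounded width. The width and the alphabet size $q\ge1/\eta$ depend only on $\eta$.
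\end{lemma}

\subsection{A layer with a variance gap}

A \emph{layer} with bound $H$ consists of jobs with integer \emph{sizes} $h_j\in[1,H]$ and disjoint unit time intervals, called \emph{zones}, with integer \emph{targets} $k_z\in[1,H]$. We require $\sum_jh_j=\sum_zk_z$. An execution \emph{covers} a zone if it contains it. Every execution of $j$ must cover between $h_j$ and $h_j+2$ zones, and it is \emph{regular} if it covers exactly $h_j$. Every job must have a regular execution. For each zone, at most $H$ jobs may have a regular execution covering it.

\begin{lemma}\label{lem:layer}
For every $\delta>0$ there is an $H$ such that it is NP-hard to distinguish the following cases for layers with bound $H$ and polynomially bounded times.
\begin{description}[nosep]
\item[Yes.] The jobs have regular executions such that each zone $z$ is covered by $k_z$ of them and met by no other, and the load is at most $2H$ at all times.
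\item[No.] For every choice of regular executions, the zone loads satisfy $\sum_z(\ell_z-k_z)^2\ge(1-\delta)\sum_zk_z$.
\end{description}
\end{lemma}

We first describe the layer as a sequence of zones, specifying the runs of zones that each job may occupy. Section~\ref{sec:geometry} chooses times for which these are exactly the regular executions.

Take an instance from Lemma~\ref{lem:lc}. We fix constants in the order $\eta,q,k,Z,K$, where $\eta$ is small and the integers $k,K$ are large. Introduce variables $\xi_{v,a}\in[0,1]$ for all vertices $v$ and labels $a$, with equations
\begin{equation}\label{eq:system}
 \sum_a\xi_{v,a}=1\quad(v\in U\cup V),\qquad
 \sum_{a\in\pi_e^{-1}(a')}\xi_{u,a}-\xi_{v,a'}=0\quad(e=(u,v),\ a'\in[q]).
\end{equation}
For a string $\lambda\in[q]^{qk}$, let $c_a(\lambda)$ be its number of digits equal to $a$, minus $k$. Put $n_\lambda=\sum_a|c_a(\lambda)|$. The numbers $c_a(\lambda)$ sum to zero over $a$ and also over $\lambda$. For a random $\lambda$, we have $\E n_\lambda\le q\sqrt k$.

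\paragraph{Components.}
A \emph{socket} is a run of $Z$ zones, except for the leaf sockets below, which have $KZ$ zones. A \emph{pool} has several \emph{blocks} of equal size, each a run of sockets, and identical jobs that each occupy one block. A \emph{link} joins two sockets, both of which are cut into \emph{ports} of $h$ zones. A link of \emph{volume} $\mu$ has $\mu Z/h$ jobs, each occupying one port of either socket. Every socket belongs to exactly one link.

\begin{itemize}[leftmargin=*]
\item \emph{Trees.} Each $u\in U$ has a complete $q$-ary tree of depth $qk$. Its leaves $\lambda$ are consecutive sockets with target $k+n_\lambda/2$. Each internal node has one job, whose size is a $1/q$ fraction of the zones below the node. It may occupy any such run below the node that starts and ends at port boundaries.
\item \emph{Variables.} Each variable has a pool with $K$ jobs and two blocks, $+$ and $-$.
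\item \emph{Equation rows.} Each equation $\sum_ic_i\xi_i=\beta$ in~\eqref{eq:system}, and also its negative, has a pool with $K(\beta+\sum_i(-c_i)^+)$ jobs. Its blocks are single \emph{input sockets}, $|c_i|$ of them for each $\xi_i$.
\item \emph{Leaf rows.} Each leaf $\lambda$ of $u$ has a pool with $Kn_\lambda$ jobs. It has input sockets as above for the coefficients $c_a(\lambda)$ of the variables $\xi_{u,a}$. Its one other block is an \emph{output socket} with target $Kn_\lambda$. A link of volume $Kn_\lambda$ joins this socket to the leaf.
\item \emph{Input links.} A link of volume $K$ joins each input socket for $\xi_i$ to a new socket in the pool of $\xi_i$. The new socket lies in block $-$ if the coefficient is positive, and in block $+$ otherwise. Both sockets have target $K$.
\end{itemize}
Each variable's coefficients sum to zero over all rows, so its two blocks have equal size.

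The sizes and targets have the same sum. A variable pool supplies average load $K/2$ to its sockets, as does an equation row together with its negative. A leaf row supplies $K/2$ per input socket and a further $Kn_\lambda/2$. A tree supplies average load $k$. The link volumes are exactly what remains.

\paragraph{Layout.}
Each vertex owns its variables and its two normalization rows. A vertex of $U$ also owns its tree, its leaf rows, and the rows of its edges. List $U$ in increasing order and then $V$ in decreasing order. Lay out the components in this order of owners, keeping each pool together. An owner has a bounded number of sockets, independent of $Z$ and $K$.

Color a link by the position of its left socket among the sockets of its owner. For a link between two owners, also record the class of the corresponding Label Cover edge. Links of one color are then pairwise disjoint or strictly nested. Let $P$ bound the number of colors. Give the colors distinct port sizes in $\{P+1,\dots,2P\}$, and put $Z=(2P)!$.

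Separate all blocks and trees by \emph{spacers} of target zero. A spacer has a constant number of zones, greater than $2P$ and than every block size, and independent of $K$. Finally, give each zone a job of size one whose window and only execution is that zone, and raise every target by one. These last jobs do not affect $\ell_z-k_z$, so we ignore them when computing errors.

Let $\Omega=|U|q^{qk}KZ$ be the number of leaf zones. Leaves, leaf rows, and their links have total target $(k+O(q\sqrt k))\Omega$. The number of sockets used for~\eqref{eq:system} is $O(|U|)$, independently of $k$. Hence, for large $k$ and $K$,
\begin{equation}\label{eq:total}
 \sum_zk_z\le(1+\eta)k\Omega .
\end{equation}
All sizes, targets, and numbers of jobs that may occupy a zone are bounded by a constant $H$.

\paragraph{The yes case.}
Let $\xi$ be the indicator of a satisfying labeling. Put all jobs of variable $\xi_i$ in block $+$ if $\xi_i=1$, and in block $-$ otherwise. Give an input socket pool load $K\xi_i$ if its coefficient is positive, and $K(1-\xi_i)$ otherwise. This uses exactly the jobs of each equation row. Each input link now has one full and one empty socket, and its jobs fill the empty one.

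If $u$ has label $a$, let each job of its tree occupy child $a$ of its node. Leaf $\lambda$ gets load $k+c_a(\lambda)$. Its row has $K(n_\lambda/2-c_a(\lambda))$ jobs left for the output socket. The leaf link supplies the missing loads $n_\lambda/2-c_a(\lambda)$ on the leaf and $K(n_\lambda/2+c_a(\lambda))$ on the output socket. These are nonnegative integers, and they use exactly its volume.

\paragraph{The no case.}
Fix permitted runs for all jobs, and put $\mathcal E=\sum_z(\ell_z-k_z)^2$. By~\eqref{eq:total}, it suffices to prove $\mathcal E\ge(1-O(\sqrt\eta))k\Omega$. We may assume $\mathcal E\le k\Omega$. In this argument, $o(1)$ refers to $K\to\infty$, uniformly over instances.

Let $\xi_i$ be the fraction of the jobs of variable $i$ that occupy block $+$. If the pool loads at the two ends of an input link sum to $K(1+\epsilon)$, Cauchy--Schwarz shows that its zones contribute at least $ZK^2\epsilon^2/2$ to $\mathcal E$. Thus the sum of $\epsilon^2$ over all input links is $O(|U|/K)$. Counting the jobs in each equation row now shows that~\eqref{eq:system} holds with average error $o(1)$.

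Label each vertex independently, with probabilities proportional to $\xi_{v,\cdot}$ (arbitrarily if this vector is zero). Up to average error $o(1)$, an edge $e=(u,v)$ is satisfied with probability
\[
\sum_{a'}\Bigl(\sum_{a\in\pi_e^{-1}(a')}\xi_{u,a}\Bigr)^2\ge\sum_a\xi_{u,a}^2 .
\]
Therefore $\E_u\sum_a\xi_{u,a}^2\le\eta+o(1)$. Put $J(u,\lambda)=\sum_ac_a(\lambda)\xi_{u,a}$. For fixed $u$, this is the centered sum of the $qk$ independent variables $\xi_{u,\lambda_i}$. Hence
\begin{equation}\label{eq:flat}
 \E_{u,\lambda}J^2\le k(\eta+o(1)).
\end{equation}

Let $Y(u,\lambda)$ be the average load of tree jobs on a leaf. Write $Y=\sum_{i=1}^{qk}g_i$, where $g_i$ is the fraction of the leaf covered by the job of its ancestor at depth $i-1$. Conditional on this ancestor, $g_i$ has mean $1/q$. A job partially covers at most two nodes at each depth. This gives
\[
 \Var g_i\ge\frac1q-\frac1{q^2}-\frac12q^{\,i-1-qk},\qquad
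 \operatorname{Cov}(g_i,g_{i'})\ge-\frac2q\,q^{\,i-i'}\quad(i<i').
\]
For the second bound, condition on the ancestor at depth $i'-1$. Only ancestors below which $g_i$ is not constant contribute, and each contributes at least $-1/q$. Summing yields
\begin{equation}\label{eq:tree}
 \E(Y-k)^2\ge k\Bigl(1-\frac5{q-1}\Bigr)-1 .
\end{equation}

Counting the jobs of a leaf row shows that its output socket has pool load $K(n_\lambda/2-J-\epsilon')$, where $\E\epsilon'^2=o(1)$. The errors on the $(K+1)Z$ zones of the leaf link therefore sum to $KZ(Y-k-J-\epsilon')$. Cauchy--Schwarz, the triangle inequality, \eqref{eq:flat}, and~\eqref{eq:tree} give
\[
 \mathcal E\ge\frac K{K+1}\,\Omega\,\E(Y-k-J-\epsilon')^2\ge(1-O(\sqrt\eta))\,k\Omega ,
\]
as required.

\subsection{Realizing the layer by time windows}\label{sec:geometry}

Number the zones $1,\dots,\zeta$. \emph{Boundary} $a$ lies between zones $a$ and $a+1$. It is \emph{marked} if a port or spacer starts or ends there. The \emph{span} of a link is the number of zones from the start of its left socket to the end of its right socket. Let $s(a)$ be the span of the link that has a port ending at zone $a$, or zero if there is none.

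Put $A=4\zeta$, and start with $t_z=10A(z+1)$ for $0\le z\le\zeta+1$. For each marked boundary $a$, decrease $t_a$ by $A$ and increase $t_{a+1}$ by $A+2s(a)$. Ports and spacers have at least two zones, so no point moves twice. Zone $z$ is $[t_z,t_z+1)$.

The \emph{range} of a job is the smallest run $a_0+1,\dots,b_0$ containing all its permitted runs. Give a pool, tree, or link job the window $[t_{a_0}+1,t_{b_0+1})$ and processing time
\[
 p_j=10A(h_j+1)+2A+2s_j-1 .
\]
Here $s_j$ is the span of its link for a link job, and zero otherwise.

Suppose that an execution covers exactly zones $a+1,\dots,b$, starting after $t_a$ and ending before $t_{b+1}+1$. All $t_z$ are even and $p_j$ is odd, so
\[
 10A(h_j+1)+2A+2s_j\le t_{b+1}-t_a\le10A(b-a+1)+\tfrac52A .
\]
Thus $b-a\ge h_j$. If $b-a=h_j$, the first inequality forces both $a$ and $b$ to be marked and $s(b)\ge s_j$. Conversely, under these conditions the execution starting at $t_a+1$ covers these $h_j$ zones and meets no other. Also, $p_j\ge10A(b-a-1)-\frac52A$, which gives $b-a\le h_j+2$.

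The regular executions therefore correspond to the runs of $h_j$ zones in the range that have marked ends and satisfy $s(b)\ge s_j$. For a tree job, these are its permitted runs. For a pool job, such a run cannot contain a spacer, so it is a block. For a link job, it cannot contain a spacer or two ports, so it is one port of the link's color. Every other link of that color in the range is strictly nested and has smaller span. The port thus belongs to the job's own link.

In the yes case, start every such execution at $t_a+1$. An execution that meets the gap between two zones covers one of them, so the load is at most $2H$ everywhere. This completes the proof of Lemma~\ref{lem:layer}.\qed

\subsection{Nesting the layers}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Fix $0<\alpha<\kappa$, and take $N$ and $\rho_i$ from Lemma~\ref{lem:kappa}(b). We prove the theorem for every constant below $\alpha$, which suffices. Choose a small rational $\varepsilon>0$, then a small $\delta>0$, and then a large $m$. Take a layer from Lemma~\ref{lem:layer}, with $\zeta$ zones and average target $\bar k$.

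\emph{The instance.} The root copy of the layer has depth $0$ and \emph{clock} $0$. In a copy with clock $u$, zone $z$ has clock $u+k_z$. If this is at most $m-2H$, place a scaled copy of the layer with that clock inside the zone. Otherwise the zone is \emph{terminal}. Clock $u$ belongs to stage $i=\lfloor Nu/m\rfloor+1$. In a copy at depth $d$ and stage $i$, give job $j$ weight $(\rho_i+\varepsilon)h_j\zeta^{-d-1}$. The depth is at most $m$. For fixed $m$, scaling therefore gives an instance of polynomial size with polynomially bounded integers.

Walk down from the root, choosing a uniformly random zone in each copy, until reaching a terminal zone. The total weight before scaling is
\[
 W=\E\sum_{\text{steps}}(\rho_i+\varepsilon)k_z\le(1+\varepsilon)(m+NH).
\]
In the yes case, use the promised executions in every copy. The ancestors of a copy with clock $u$ contribute load exactly $u$ there, and the copy adds at most $2H$. All jobs therefore fit on $m$ machines.

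\emph{A potential.} Put $f_N(x)=\rho_Nx^+$. For $i<N$, put
\[
 f_i(x)=\min_{l\ge0}\bigl\{\rho_il+\E f_{i+1}(x-l+G)\bigr\}.
\]
Each $f_i$ is convex, nondecreasing, and $\rho_i$-Lipschitz. Following the minimizers gives a policy of cost $\E f_1(G)$, so $\E f_1(G)\ge\alpha$. For $v\le i/N+\varepsilon^2/2$, define
\[
 V_i(x,v)=\varepsilon x+\E f_i\bigl(x+B_{i/N-v+\varepsilon^2}\bigr).
\]
Taking $l=0$ shows that $V_i\le V_{i+1}$. Moreover,
\[
 \varepsilon\le\partial_xV_i\le\rho_i+\varepsilon,\qquad
 \partial_vV_i=-\tfrac12\partial_{xx}V_i\le0,\qquad V_1(0,0)\ge\alpha .
\]
All derivatives of orders one to three are bounded by a constant $C$ depending only on $N$ and $\varepsilon$.

\emph{One step in the no case.} Fix a schedule and a copy of the layer. Assign an arbitrary regular execution to each unscheduled job of the copy, and let $d_z$ count those covering $z$. Let $\Delta_z$ be the number of all executions of the copy covering $z$, scheduled or assigned, minus $k_z$. The total unscheduled weight is
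\[
\Lambda=\E\sum_{\text{steps}}(\rho_i+\varepsilon)d_z .
\]

Suppose that the copy has $\phi\zeta$ irregular executions. Put $\Delta'_z=\min\{\Delta_z,H\}$ and $\Delta''_z=\Delta_z-\Delta'_z$. For a random zone,
\begin{equation}\label{eq:moments}
 \E\Delta_z\ge\phi,\qquad \E\Delta''_z\le3H,\qquad
 \E(\Delta'_z)^2\ge(1-\delta)\bar k-4H^3\phi .
\end{equation}
The first two bounds hold because an irregular execution covers $h_j+1$ or $h_j+2$ zones. For the third, replace each irregular execution by a regular one. This affects at most $4H\phi\zeta$ zones. All resulting errors lie in $[-H,H]$, and the no case applies to them.

Let $u$ be the current clock. Let $X$ be the number of scheduled jobs from earlier steps that cover the zones chosen in those steps, minus $u$. A step changes $(X,u)$ by $(\Delta_z-d_z,k_z)$. We follow the potential $V_i(X/\sqrt m,u/m)$, where $i$ is the current stage. A change of stage can only increase it.

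Use the Lipschitz bound for $d_z$, convexity for $\Delta''_z$, and Taylor's formula for the bounded increments $\Delta'_z$ and $k_z$. The potential increases by at least
\[
 -\frac{(\rho_i+\varepsilon)d_z}{\sqrt m}
 +\frac{\Delta_z\,\partial_xV_i}{\sqrt m}
 +\frac{((\Delta'_z)^2-k_z)\,\partial_{xx}V_i}{2m}
 -O\Bigl(\frac{1+\Delta''_z}{m^{3/2}}\Bigr).
\]
The derivatives are evaluated before the step, and the hidden constant is independent of $m$. By~\eqref{eq:moments}, the two middle terms have expectation at least
\[
 \frac{\varepsilon\phi}{\sqrt m}-\frac{C(\delta\bar k+4H^3\phi)}{2m}\ge-\frac{C\delta\bar k}m
\]
for large $m$. Thus the extra load of irregular executions outweighs any variance that they save.

\emph{Summing the steps.} There are at most $m$ steps, and $\bar k$ times their expected number is at most $m$. The expected final potential is consequently at least $\alpha-\Lambda/\sqrt m-C\delta-o(1)$. At a terminal zone, $m-2H<u<m$, and feasibility gives $X\le m-u<2H$. The final potential is therefore at most $\rho_N\varepsilon+o(1)\le N\varepsilon+o(1)$. Hence
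\[
 \frac\Lambda W\ge\frac{\alpha-N\varepsilon-C\delta-o(1)}{(1+\varepsilon)\sqrt m}.
\]
With the parameters chosen in the stated order, the coefficient of $1/\sqrt m$ is arbitrarily close to $\alpha$.
\end{proof}

\section{Conclusion}

Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the best polynomial-time ratio for weighted throughput maximization is $1+(\kappa+o(1))/\sqrt m$. One online deletion problem explains both the algorithm and the lower bound. Unit weights permit ratio $1+O(\log m/m)$, so the two problems have different approximation thresholds for every sufficiently large $m$.

Our results do not determine the weighted threshold for small $m$ or the exact order of the loss for unit weights. We also do not know a closed form for $\kappa$.

\appendix
\section{Label Cover of bounded width}\label{app:pcp}

A \emph{constraint graph} is a directed multigraph with a binary predicate on each edge. Its \emph{gap} is the least fraction of edges violated by a labeling. We show that a constant gap is NP-hard to distinguish from satisfiability at constant width and constant alphabet size. All transformations below preserve satisfiability. Besides the PCP theorem, we use these results.
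\begin{itemize}[leftmargin=*]
\item \emph{Routing}~\cite{Benes}. Every permutation of $[s]^r$ can be factored efficiently into $2r-1$ permutations, each of which changes only one coordinate.
\item \emph{Monotone expanders}~\cite{BY}. For every large $s$, there are $O(1)$ explicit increasing partial maps on $[s]$ under which each set $S$ with $|S|\le s/2$ has at least $(1+\Omega(1))|S|$ images.
\item \emph{Gap amplification}~\cite{Dinur}. One round performs degree reduction, adds any constant-degree expander and loops, takes a constant power, and composes with an assignment tester. It multiplies the size by a constant, restores a fixed alphabet, and doubles the gap until the gap reaches an absolute constant.
\end{itemize}

\paragraph{A cyclic instance.}
A constraint graph is \emph{cyclic} if its vertices are $[L]\times\mathbb Z_n$ and its edges come in orbits $\{(t,x)\to(t',x+d):x\in\mathbb Z_n\}$. Predicates may vary within an orbit.

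Start with a bounded-degree instance of constant gap on $n$ vertices, where $n$ is a power of two. Split its edges into $O(1)$ partial injections, and extend these to permutations using trivial predicates. Route each permutation with $s=2$, using a new copy of $\mathbb Z_n$ after each factor. Each step uses shifts $0$ and $\pm2^i$. Put equality on the routed edges and trivial predicates on the other edges in their orbits. Test each original predicate between the end of its route and the original head vertex. The routes are edge-disjoint, so this gives a cyclic instance with $\Theta(\log n)$ orbits and gap $\Omega(1/\log n)$. Duplicating edges makes the number of orbits a sufficiently large multiple of $\log n$.

\paragraph{Cyclic amplification.}
Each step of gap amplification can be made to preserve cyclicity. Degree reduction does so if we use the same cloud graph at $(t,x)$ for all $x$. Powering does so because walks come in orbits.

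For the added expander, choose $d_1,\dots,d_L\in\mathbb Z_n$ with $\E_t|1-\chi(d_t)|^2\ge1$ for every nontrivial character $\chi$. Since $L$ is at least a large multiple of $\log n$, a random choice works~\cite{AR}, and conditional expectations find one in polynomial time. Take a constant-degree expander on $[L]$ for each $x$, and add the edges $(t,x)\to(t,x+d_t)$. For nontrivial $\chi$, the Laplacian energy of $f(t)\chi(x)$ is
\[
n\Bigl(\Omega(\|f-\E f\|^2)+\sum_t|f(t)|^2\,|1-\chi(d_t)|^2\Bigr)=\Omega(n\|f\|^2).
\]
The same bound holds for the trivial character when $\E f=0$. The resulting cyclic graph is thus an expander.

For composition, apply the tester to one universal circuit. Its inputs are encodings of the two labels and of the predicate's truth table, using codes of equal length and constant relative distance. On each edge, substitute the actual encoded truth table into the tester's predicates. The underlying gadget graph is then the same on all edges. Soundness is preserved, since an accepting input must differ from a violating triple in one of its three codewords.

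After $O(\log\log n)$ rounds and a final degree reduction, we have a cyclic instance with bounded degree, constant gap, and $\log n\le L\le(\log n)^{O(1)}$.

\paragraph{Reducing the width.}
Pad $[L]$ by a constant factor to $[s]^r$, where $r$ is constant and $s\le\log_2n$. Identify the alphabet with a vector space over $\mathbb F_2$, duplicating symbols if necessary. After adding trivial predicates, the edges form $O(1)$ families $(t,x)\to(\pi t,x+d_t)$, each with a permutation $\pi$. Factor $\pi=\sigma_{2r-1}\circ\cdots\circ\sigma_1$ by the routing theorem.

The new vertices are the triples $(t,x,y)\in[s]^r\times\mathbb Z_n\times\mathbb F_2^s$, ordered lexicographically. There are polynomially many. Each holds a symbol $W_0$ and, for every family, symbols $W_h,F_h$ for $1\le h\le2r-1$. Suppose that $\sigma_h$ changes coordinate $j$, and let $e_1,\dots,e_s$ be the unit vectors of $\mathbb F_2^s$. Impose these tests:
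\begin{enumerate}[nosep]
\item $F_h$ is unchanged when $t_j$ moves along an edge of the monotone expander.
\item $F_h(t,x,y)+F_h(t,x,y+e_{t_j})=W_{h-1}(t,x,y)$.
\item $F_h(\sigma_ht,x,y)+F_h(\sigma_ht,x,y+e_{t_j})=W_h(\sigma_ht,x,y)$.
\item $W_{2r-1}(\pi t,x,y)$ and $W_0(\pi t,x+d_t,y)$ satisfy the predicate of the family's edge leaving $(t,x)$.
\end{enumerate}
Each test involves at most two vertices. Each expander map in Test~1 induces an increasing map. For fixed $h$ and a fixed family, Tests~2 and~3 each split into two increasing maps according to the value of the flipped bit. Test~4 splits into two according to whether the shift wraps around. The width is therefore constant.

Given a satisfying labeling, let $W_0$ equal it for every $y$, and put $W_h(\sigma_ht,x)=W_{h-1}(t,x)$. Let $F_h(t,x,y)=\sum_{t'}y_{t'_j}W_{h-1}(t',x)$, where $t'$ ranges over the line through $t$ in coordinate $j$. All tests pass.

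Conversely, suppose that a $\beta$ fraction of the tests fails. By expansion, $F_h$ agrees with its most frequent value on each such line, for fixed $x,y$, outside an $O(\beta)$ fraction of vertices. Since $t$ and $\sigma_ht$ lie on one line, Tests~2 and~3 give $W_h(\sigma_ht,x,y)=W_{h-1}(t,x,y)$ outside an $O(\beta)$ fraction. By Test~4, for some $y$ the labeling $W_0(\cdot,\cdot,y)$ violates only an $O(\beta)$ fraction of the cyclic instance. The new gap is thus constant.

\begin{proof}[Proof of Lemma~\ref{lem:lc}]
We may assume that every predicate has a satisfying pair. Form the constraint--variable game. Its left vertices are the constraints, labeled by satisfying pairs and ordered by width class and then by tail. Each is joined to its two variables. This game is left-regular, has bounded width, and has value bounded away from one in the no case.

By parallel repetition~\cite{Raz}, a constant number of repetitions lowers that value to $\eta$. A product of increasing partial maps is increasing in lexicographic order, so the width remains bounded. Delete isolated vertices and pad both alphabets to a common size $q\ge1/\eta$.
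\end{proof}

\end{document}
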